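\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\conn}{\operatorname{conn}}

\begin{document}

\title[Two lower bounds for torsion in homotopy groups]{Short proofs of two lower bounds for torsion in homotopy groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55Q52, 55Q05; Secondary 55Q15, 55P40}

\begin{abstract}
Boyde and Huang gave two exponential lower bounds for the torsion rank of homotopy groups, one under a homological hypothesis and one under a $K$-theoretic hypothesis. We give short, self-contained proofs of both, with larger bases. In each case we write down a family of torsion classes indexed by Lyndon words, and prove it independent by looking at leading words.
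\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime. For an abelian group $G$, let $\rank_{\Z/p^t}(G)$ be the largest number of copies of $\Z/p^t$ whose sum splits off $G$, and put $\rank_p(G)=\sum_{t\geq1}\rank_{\Z/p^t}(G)$.

F\'elix, Halperin and Thomas \cite{FHT} showed that the rational homotopy groups of a finite simply connected complex either vanish eventually or grow exponentially in a very regular way. Huang and Wu \cite{HW} took up the corresponding problem for torsion, and Boyde \cite{Boy1,Boy2} found two criteria for exponential growth. Boyde and Huang \cite{BH} turned these criteria into bounds for individual homotopy groups. Their two main theorems are the subject of this paper.

The proofs in \cite{BH} take their topology from the main constructions of \cite{Boy1,Boy2}. They then estimate ranks using Babenko's formula \cite{Bab} and the computation by Cohen, Moore and Neisendorfer \cite{CMN} of the homology of a free differential Lie algebra. We use none of these results. Besides textbook facts, we need only the splitting of a smash product of Moore spaces and the existence of Adams' self-map. Both are stated where they are used.

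\subsection{Results via homology}
Write $P^{n}(p^r)=S^{n-1}\cup_{p^r}e^{n}$, and fix $q\geq2$. Let $\varphi$ be the positive root of $z^{q+1}-z-1$, and let $\psi$ have the largest modulus among the other roots. The bound in \cite{BH} is the function
\[
f_q(N)=\Big(1-\frac{N}{(N-1)\varphi}\Big)\frac{\varphi^N}{N}-2(q+2)(1+\varphi)N\varphi^{N/2}-(q+1)\Big(1+\frac1{|\psi|}\Big)|\psi|^N .
\]
Let $\lambda$ be the positive root of $z^q-z-1$.

\begin{theorem}\label{thmH}
Let $Y$ be a simply connected $CW$-complex and $1\leq s\leq r$. Suppose that $\mu:P^{q+1}(p^r)\to Y$ is a map for which $\Omega\mu$ is injective on $H_*(-;\Z/p^s)$. Then
\[
\sum_{t=s}^r\rank_{\Z/p^t}(\pi_{N+1}(Y))\geq\frac{\lambda^{N-(q+1)^2}}{(q+1)N}\qquad\text{for all }N\geq(q+2)^2.
\]
Moreover, the left side is at least $f_q(N)$ for all $N\geq2$.
\end{theorem}

The last sentence is \cite[Theorem 1.2]{BH}. The asymptotic form stated there also follows, since $\lambda>2^{1/q}$. Taking $\mu$ to be the identity gives the basic example.

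\begin{corollary}\label{corH}
For $N\geq(q+2)^2$ we have
\[
\rank_{\Z/p^r}(\pi_{N+1}(P^{q+1}(p^r)))\geq\frac{\lambda^{N-(q+1)^2}}{(q+1)N}.
\]
\end{corollary}

As in \cite{CMN,Boy2}, we detect torsion by boundaries of commutators in loop space homology. The simplification is that we never determine the module of all boundaries. A few lines suffice to exhibit a large independent family of them (Lemma \ref{boundaries}).

The larger base $\lambda>\varphi$ has a mundane explanation. The generators of $H_*(\Omega P^{q+1}(p^r);\Z/p^s)$ lie in degrees $q-1$ and $q$, while \cite{BH} counts with degrees $q$ and $q+1$. Their count, redone in the lower degrees, would also give the base $\lambda$, with a better constant factor than the one displayed above.

\subsection{Results via $K$-theory}
Let $\dim(X)$ be the top degree of $H^*(X;\Q)$, and let $\conn(X)$ be the $p$-local connectivity of $X$.

\begin{theorem}\label{thmK}
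Let $X$ be a path connected space with the $p$-local homotopy type of a finite $CW$-complex, and put $D=\dim(X)$. Suppose that
\[
\mu:S^{q_1+1}\vee\dots\vee S^{q_m+1}\longrightarrow\Sigma X\qquad(m\geq2,\ q_i\geq1)
\]
induces a surjection on $\widetilde K^*(-)\otimes\Z/p$. Then for all sufficiently large multiples $M$ of $g'=\gcd(q_1,\dots,q_m,2(p-1))$,
\[
\rank_p(\pi_M(\Sigma X))\geq\frac DM\,m^{\frac MD-2p}.
\]
In particular, if $\rho$ is the positive solution of $\sum_i\rho^{-q_i}=1$, then for all sufficiently large such $M$,
\[
\rank_p(\pi_M(\Sigma X))\geq\rho^{\frac{\conn(X)+1}{\dim(X)+1}M}.
\]
\end{theorem}

Here the $q_i$ are listed with repetition, so $\rho$ is the root appearing in \cite[Theorem 1.7]{BH}. That theorem and its strong form \cite[Theorem 3.3]{BH} give the last exponential multiplied by a factor tending to zero. Both are therefore consequences of Theorem \ref{thmK}.

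\begin{remark}
As in \cite{Boy1}, we require at least two spheres. The statements in \cite{BH} leave this unsaid, but their proof needs it: for one sphere the free Lie algebra vanishes in large degrees, and the explicit bound of \cite[Remark 3.4]{BH} is eventually negative. Read literally, the case $m=1$ would assert that $\pi_M(S^2)$ has $p$-torsion for every large $M$. This is proved neither there nor here.
\end{remark}

The idea of composing Samelson products with Adams' classes and projecting to a James summand is due to Selick \cite{Sel} and Boyde \cite{Boy1}. They detect the composites by the $e$-invariant, which requires a study of Adams operations on the James construction. We instead retain the map out of a Moore space from which each composite is restricted. A relation among the composites would then give a stable map from a sphere to $X^{\wedge k}$ which is nonzero in $K$-theory, and this is impossible above the rational dimension of $X^{\wedge k}$. Building periodic families from self-maps in this way goes back to Adams \cite{Ada}; see \cite{ACL} for a recent unstable use.

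For example, \cite[Example 2.6]{Boy1} supplies a suitable map from $S^3\vee S^5$ to a suspended complex Grassmannian. This gives the following sharpening of \cite[Corollary 1.8]{BH}.

\begin{corollary}
Let $n\geq3$, $0<k<n$ and $D=2k(n-k)$. For all large even $M$,
\[
\rank_p(\pi_M(\Sigma\,\mathrm{Gr}_k(\mathbb C^n)))\geq\frac DM\,2^{\frac MD-2p}.
\]
\end{corollary}

Burklund and Senger \cite{BS} bound the ranks of homotopy groups from above by those of loop space homology, up to a subexponential factor. Hence the base $\lambda$ is optimal in Corollary \ref{corH}, and the base $m^{1/D}$ is optimal when $X$ is a wedge of $m$ copies of $S^D$.

Section \ref{algebra} constructs and counts the families of words that we need. Section \ref{topology} realises them in homotopy groups and proves the two theorems.

\section{Algebra}\label{algebra}

\subsection{Lyndon words}
Fix a finite ordered alphabet whose letters have positive degrees. The degree $|w|$ of a word is the sum of the degrees of its letters, and words of equal length are ordered lexicographically. The words form a basis of the tensor algebra over $\Z$, in which we write $[x,y]=xy-(-1)^{|x||y|}yx$.

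A nonempty word is \emph{primitive} if it is not a proper power. It is \emph{Lyndon} if it is strictly smaller than all of its nontrivial rotations. The least rotation of a primitive word is Lyndon. Every Lyndon word $w$ of length at least two is a product $w_1w_2$ of two Lyndon words \cite[Proposition 5.1.3]{Lot}. Choose such a factorisation for each $w$, and define $[w]=[[w_1],[w_2]]$ recursively, with $[x]=x$ for a letter $x$.

The next lemma is classical \cite{CFL,Lot}, and the signs do not affect it. Lyndon words were applied to homotopy groups in \cite{BB}.

\begin{lemma}\label{leading}
For a Lyndon word $w$, the element $[w]-w$ is a linear combination of words larger than $w$, of the same length and degree.
\end{lemma}

\begin{proof}
By induction, the least word of $[w_1][w_2]$ is $w$, with coefficient $1$. The least word of $[w_2][w_1]$ is the rotation $w_2w_1>w$.
\end{proof}

We count Lyndon words by means of the following observation, of a kind familiar in combinatorics on words.

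\begin{lemma}\label{swap}
If one word is obtained from another by interchanging the entries in two positions holding different letters, then at least one of the two words is primitive.
\end{lemma}

\begin{proof}
Let $k$ be the length, let $\zeta=\exp(2\pi i/k)$, and let $x$ be one of the two letters. For each word, sum $\zeta^j$ over the positions $j$ occupied by $x$. For an $n$-th power with $n\geq2$, this sum is unchanged by multiplication by $\zeta^{k/n}\neq1$, so it is zero. But the two sums differ by $\zeta^j-\zeta^{j'}\neq0$, where $j$ and $j'$ are the two positions.
\end{proof}

\begin{lemma}\label{countK}
Let the letters be $x_1,\dots,x_m$, with $m\geq2$ and $|x_i|=q_i$. Let $M$ be a multiple of $g'=\gcd(q_1,\dots,q_m,2(p-1))$, and let $k\geq1$. At least $m^k/(k+2p-1)$ Lyndon words have length between $k$ and $k+2p-1$ and degree congruent to $M$ modulo $2(p-1)$.
\end{lemma}

\begin{proof}
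Every multiple of $g'$ in $\Z/2(p-1)$ is a sum of the $q_i$. A shortest such sum has distinct partial sums, so it has at most $2p-3$ terms. Thus for each word $y$ of length $k$ we can choose $y'$, of length at most $2p-3$, with $|yy'x_1x_2|\equiv M$. One of $yy'x_1x_2$ and $yy'x_2x_1$ is primitive by Lemma \ref{swap}. This gives $m^k$ distinct primitive words. Pass to least rotations; each Lyndon word arises at most $k+2p-1$ times.
\end{proof}

\subsection{Lyndon words and differentials}
Now take the alphabet $v<u$, with $|v|=q$ and $|u|=q-1$. Let $d$ be the graded derivation of the tensor algebra with $dv=u$ and $du=0$. Define a commutator $a$ as follows.
\[
\begin{array}{lll}
q\text{ even:}& a=[v,u]=vu-uv,& da=2uu;\\[2pt]
q\text{ odd:}& a=[v,[v,u]]=vvu-uvv,\quad& da=-vuu+2uvu-uuv.
\end{array}
\]
The degree $\nu$ of $da$ is $2q-2$ or $3q-2$ respectively. Let $\mathcal L_N$ be the set of Lyndon words of degree $N-\nu$ which begin with $vvv$. For $w\in\mathcal L_N$ put
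\[
b_w=d[[w],a],
\]
an element of degree $N$.

\begin{lemma}\label{boundaries}
The elements $b_w$, for $w\in\mathcal L_N$, are linearly independent over $\Z/p^s$ for every $s\geq1$.
\end{lemma}

\begin{proof}
Let $c$ be the least word of $da$. We claim that the least word of $b_w$ is $wc$, with coefficient $\pm1$ or $\pm2$. We have
\[
b_w=\pm[w]\cdot da\ \pm\ d[w]\cdot a\ \pm\ da\cdot[w]\ \pm\ a\cdot d[w].
\]
By Lemma \ref{leading}, the first term has least word $wc$, with such a coefficient. Changing a $v$ to a $u$ increases a word, so all words of $d[w]$ exceed $w$. Hence all words of the second term exceed $wc$. Every word of the last two terms has a $u$ among its first three letters, so it also exceeds $wc$. This proves the claim.

Each $b_w$ is homogeneous in length. Within each length, the $b_w$ have distinct least words, whose coefficients are units modulo $p^s$. Independence follows.
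\end{proof}

\begin{lemma}\label{countH}
If $N\geq(q+2)^2$, then $\mathcal L_N$ has at least $\lambda^{N-(q+1)^2}/((q+1)N)$ elements.
\end{lemma}

\begin{proof}
Let $W(n)$ be the number of words of degree $n$. Then
\[
W(n)\geq\lambda^{n-(q-1)^2}\qquad\text{for }n\geq(q-1)(q-2).
\]
Indeed, the words of length $q-2$, together with $u^{q-1}$, realise the $q$ consecutive degrees from $(q-1)(q-2)$ to $(q-1)^2$. This gives the bound in those degrees. Beyond them, both sides satisfy the recursion $W(n)=W(n-q+1)+W(n-q)$.

Take $n=N-\nu-(4q-1)$, which is at least $(q-1)(q-2)$. For each word $y$ of degree $n$, one of $y\,vvvu$ and $y\,uvvv$ is primitive by Lemma \ref{swap}. Its least rotation begins with $vvv$, and so lies in $\mathcal L_N$. A word in $\mathcal L_N$ has at most $N/(q-1)$ rotations, whence
\[
\#\mathcal L_N\geq\frac{q-1}{N}\,\lambda^{n-(q-1)^2}=\frac{q-1}{N\lambda^{\nu-1}}\,\lambda^{N-(q+1)^2}.
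\]
It remains to see that $\lambda^{\nu-1}\leq q^2-1$. Since $\lambda^{q-1}=1+1/\lambda<2$, we have $\lambda^{\nu-1}<8$ for $q\geq3$, and $\lambda^{\nu-1}=\lambda<2$ for $q=2$.
\end{proof}

\subsection{Cyclic summands}
Write $G[n]$ for the subgroup of $G$ killed by $n$. The following standard argument takes the place of \cite[Lemma 7.8]{Boy2}.

\begin{lemma}\label{summands}
Let $h:G\to H$ be a homomorphism of abelian groups with $p^sH=0$, and let $r\geq s$. If $h(G[p^r])$ contains a subgroup $F\cong(\Z/p^s)^b$, then $\sum_{t=s}^r\rank_{\Z/p^t}(G)\geq b$.
\end{lemma}

\begin{proof}
The ring $\Z/p^s$ is self-injective, so $H$ retracts onto $F$. The composite $\chi:G\to H\to F\to F/pF$ kills $G[p^{s-1}]$, and $\chi(G[p^r])$ has dimension $b$. If $b>0$, choose $g\in G[p^r]$ with $\chi(g)\neq0$ and of least order $p^t$. Then $s\leq t\leq r$.

If $p^{t-1}g=p^tg_1$ for some $g_1\in G$, then $g-pg_1$ has smaller order and the same image under $\chi$, a contradiction. So $\langle g\rangle\cong\Z/p^t$ injects into $G/p^tG$. Self-injectivity now gives $G=\langle g\rangle\oplus G'$. Since $\chi(G'[p^r])$ has dimension at least $b-1$, we may repeat the argument in $G'$, splitting off $b$ summands in all.
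\end{proof}

\subsection{Comparison with $f_q$}
This numerical lemma is needed only to pass from the first assertion of Theorem \ref{thmH} to the second.

\begin{lemma}\label{compare}
If $N\geq(q+1)^3$, then $f_q(N)\leq\lambda^{N-(q+1)^2}/((q+1)N)$. If $2\leq N\leq(q+1)^3$, then $f_q(N)\leq0$.
\end{lemma}

\begin{proof}
From $\varphi^q=1+1/\varphi<2$ we get $\varphi<2^{1/q}\leq1+1/q$, and so
\begin{equation}\label{fbound}
f_q(N)\leq\frac{\varphi^N}{(q+1)N}-4(q+1)N\varphi^{N/2}-(q+1)|\psi|^N.
\end{equation}
Also $\varphi^q<\varphi+1$ gives $\varphi<\lambda$, and hence $\lambda^q=\lambda+1>\varphi^{q+1}$. For $N\geq(q+1)^3$ it follows that $\lambda^{N-(q+1)^2}\geq\lambda^{qN/(q+1)}>\varphi^N$. This proves the first assertion.

For the second, by \eqref{fbound} it suffices to prove one of the inequalities
\[
\text{(i)}\quad\varphi^{N/4}\leq2(q+1)N,\qquad\qquad\text{(ii)}\quad(\varphi/|\psi|)^N\leq(q+1)^2N
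\]
throughout $1\leq N\leq(q+1)^3$. By convexity, only the endpoints need checking.

For $q=2,3,4,5$ we use (i), which is clear at $N=1$. At $N=(q+1)^3$, the bound $\varphi<2^{1/q}$ makes the left side less than $2^4,2^6,2^8,2^{11}$ respectively. The right side is $162,512,1250,2592$.

For $q\geq6$ we use (ii). The map $z\mapsto\exp(\frac{2\pi i}{q+1})(1+z)^{1/(q+1)}$ preserves the closed sector $|z|\leq\varphi$, $0\leq\arg z\leq2\pi/q$. By Brouwer's theorem it has a fixed point $\eta$, which is a non-real root of $z^{q+1}-z-1$. Projecting onto the bisector of $1$ and $\eta$ gives $|\eta|^{q+1}=|1+\eta|\geq(1+|\eta|)\cos(\pi/q)$. Therefore
\[
|\psi|^q\geq|\eta|^q\geq(1+1/\varphi)\cos(\pi/q)=\varphi^q\cos(\pi/q).
\]
Convexity of the tangent gives $\tan(\pi/q)\leq2\sqrt3/q$, so $\cos(\pi/q)^{-2}\leq1+12/q^2$. Hence $\varphi/|\psi|\leq\exp(6/q^3)$. This gives (ii) at $N=1$. At $N=(q+1)^3$ the left side of (ii) is at most $\exp(6(7/6)^3)<15000<7^5\leq(q+1)^5$.
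\end{proof}

\section{Topology}\label{topology}

Let $f:A\to\Omega Z$ and $g:B\to\Omega Z$ be based maps. Their commutator factors through the \emph{Samelson product} $\langle f,g\rangle:A\wedge B\to\Omega Z$. Work in ordinary homology with coefficients in a commutative ring, or in stable homotopy. If $x$ and $y$ are reduced classes of $A$ and $B$ which are killed by the reduced diagonals, then Samelson's formula \cite{Sam} holds in the Pontryagin ring:
\begin{equation}\label{samelson}
\langle f,g\rangle_*(x\wedge y)=[f_*x,g_*y].
\end{equation}
To see this, evaluate the identity $fg\simeq\langle f,g\rangle\cdot gf$ of maps $A\times B\to\Omega Z$ on $x\times y$. The diagonal of $x\times y$ has four terms. The two mixed terms contribute nothing to the right side, because the commutator is null on $A\vee B$. The other two give $\langle f,g\rangle_*(x\wedge y)+(-1)^{|x||y|}g_*y\cdot f_*x$.

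We also use the Bott--Samelson theorem \cite[Proposition 3C.8 and Theorem 4J.1]{Hat}. If $A$ is connected and $H_*(A;R)$ is free over the commutative ring $R$, then the suspension map $\iota:A\to\Omega\Sigma A$ identifies $H_*(\Omega\Sigma A;R)$ with the tensor algebra on $\widetilde H_*(A;R)$.

\subsection{Homology}
For $p$ odd and $n,n'\geq2$ there is a splitting \cite[Proposition 6.2.2]{Nei}
\begin{equation}\label{smash}
P^n(p^r)\wedge P^{n'}(p^r)\simeq P^{n+n'}(p^r)\vee P^{n+n'-1}(p^r).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thmH}]
Put $P=P^q(p^r)$ and $R=\Z/p^s$, and call the cells of $P$ in dimensions $q-1$ and $q$ by the names $u$ and $v$. The reduced cellular chains of $P^{\wedge k}$ have as a basis the words of length $k$, and the differential is $p^rd$. Since $s\leq r$, these words are a basis of $\widetilde H_*(P^{\wedge k};R)$. Likewise $H_*(\Omega\Sigma P;R)$ is the tensor algebra on $u$ and $v$.

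The reduced diagonal of $P$ vanishes in homology with coefficients in $R$. Indeed, for degree reasons the only possible term is $v\mapsto\epsilon\,u\otimes u$ when $q=2$, and cocommutativity forces $2\epsilon=0$. The same vanishing follows for all smash powers of $P$.

Let $w\in\mathcal L_N$. The element $[[w],a]$ is obtained by bracketing the letters of a word $y$, of length $k\geq2$ say. Let $\sigma:P^{\wedge k}\to\Omega\Sigma P$ be the Samelson product of $k$ copies of $\iota$, bracketed in the same pattern. By \eqref{samelson}, $\sigma_*$ brackets every word of length $k$ in this pattern. Since $d$ is a derivation of the bracket,
\[
\sigma_*(dy)=d\sigma_*(y)=b_w.
\]
Now $dy$ is an integral cycle of $P^{\wedge k}$. By \eqref{smash}, $P^{\wedge k}$ is a wedge of simply connected mod $p^r$ Moore spaces, and their bottom cells generate its reduced integral homology. So the class of $dy$ is the Hurewicz image of a homotopy class killed by $p^r$. Composing with $\sigma$, we find that $b_w$ is the mod $p^s$ Hurewicz image of an element of $\pi_N(\Omega\Sigma P)[p^r]$.

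By Lemma \ref{boundaries} and the hypothesis on $\mu$, the classes $(\Omega\mu)_*b_w$ generate a free $R$-module of rank $\#\mathcal L_N$. Lemma \ref{summands}, applied to the Hurewicz map $\pi_{N+1}(Y)=\pi_N(\Omega Y)\to H_N(\Omega Y;R)$, gives
\[
\sum_{t=s}^r\rank_{\Z/p^t}(\pi_{N+1}(Y))\geq\#\mathcal L_N.
\]
The first assertion now follows from Lemma \ref{countH}. The second follows from Lemma \ref{compare}, as $(q+1)^3\geq(q+2)^2$.
\end{proof}

\subsection{$K$-theory}
We grade $K$-theory by $\Z/2$, so that $\widetilde K^*(S^n)=\Z$. For a stable class $z\in\pi_n^s(Z)$ and $\xi\in\widetilde K^*(Z)$, the integer $z^*\xi$ is additive in $z$. It therefore vanishes if $z$ has finite order. Since $\pi_n^s(Z)\otimes\Q\cong\widetilde H_n(Z;\Q)$, we obtain:
\begin{equation}\label{vanish}
\text{if $\widetilde H_n(Z;\Q)=0$, every stable map $S^n\to Z$ is zero on $\widetilde K^*$.}
\end{equation}

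Adams \cite[\S12]{Ada} proved that there is an $n_0$ such that, for every $n\geq n_0$, some map $P^{n+2(p-1)}(p)\to P^n(p)$ induces an isomorphism on $\widetilde K^*$. Suppose that $M\geq n\geq n_0$ and $M\equiv n$ modulo $2(p-1)$. Composing these maps with the pinch map $P^n(p)\to S^n$ gives
\begin{equation}\label{adams}
A:P^M(p)\longrightarrow S^n\quad\text{with}\quad A^*:\Z\longrightarrow\widetilde K^*(P^M(p))\cong\Z/p\ \text{ surjective.}
\end{equation}

The last ingredient is the stable form of the James splitting \cite{Jam}. We recall its proof in order to keep track of products.

\begin{lemma}\label{james}
For connected $X$ there are stable maps $j_k:\Omega\Sigma X\to X^{\wedge k}$, for $k\geq1$, such that the induced map $\pi_*^s(\Omega\Sigma X)\to\bigoplus_{k\geq1}\pi_*^s(X^{\wedge k})$ carries Pontryagin products to smash products. The map $j_1$ is the desuspension of the evaluation map $\Sigma\Omega\Sigma X\to\Sigma X$.
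\end{lemma}

\begin{proof}
Regard $\Sigma^\infty\Omega\Sigma X$ as the augmentation ideal of the ring spectrum $\Sigma^\infty(\Omega\Sigma X)_+$. Multiplying $k$ copies of $\iota$, for each $k$, gives a multiplicative map $\bigvee_{k\geq1}\Sigma^\infty X^{\wedge k}\to\Sigma^\infty\Omega\Sigma X$. By Bott--Samelson it is a homology isomorphism over every field, and hence an equivalence. Let the $j_k$ be the components of its inverse.

Evaluation is the identity on the first summand. Its composite with loop multiplication is the sum of its composites with the two projections, so it kills products in the augmentation ideal. It is therefore null on the other summands, and equals $j_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmK}]
Let $\sigma_i:S^{q_i}\to\Omega\Sigma X$ be adjoint to the $i$-th component of $\mu$. By Lemma \ref{james}, $z_i=j_1\sigma_i\in\pi_{q_i}^s(X)$ is the stable class of that component. The hypothesis on $\mu$ provides classes $\xi_i\in\widetilde K^{q_i}(X)$ with
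\[
z_{i'}^*\xi_i\equiv\delta_{ii'}\pmod p.
\]
By \eqref{vanish} we have $\widetilde H_{q_i}(X;\Q)\neq0$, and so
\begin{equation}\label{range}
\conn(X)+1\leq q_i\leq D.
\end{equation}

Take letters $x_1<\dots<x_m$ with $|x_i|=q_i$. For a Lyndon word $w$, let $\sigma_w:S^{|w|}\to\Omega\Sigma X$ be the Samelson product of the $\sigma_i$ with the pattern $[w]$. By \eqref{samelson} and Lemma \ref{james}, the stable map $j_k\sigma_w$ is null if $w$ has length greater than $k$. If $w$ has length $k$, then $j_k\sigma_w$ is obtained from $[w]$ by replacing each word $x_{i_1}\cdots x_{i_k}$ by $z_{i_1}\wedge\dots\wedge z_{i_k}$. For a word $y=x_{i_1}\cdots x_{i_k}$, let $\xi_y\in\widetilde K^*(X^{\wedge k})$ be the external product of $\xi_{i_1},\dots,\xi_{i_k}$. Then, for $w$ of length at least $k$,
\begin{equation}\label{pairing}
(j_k\sigma_w)^*\xi_y\equiv\pm(\text{the coefficient of $y$ in $[w]$})\pmod p.
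\end{equation}

Let $\mathcal W$ be the set of Lyndon words $w$ of length less than $M/D$ with $|w|\geq n_0$ and $|w|\equiv M$ modulo $2(p-1)$. For $w\in\mathcal W$ we have $|w|<M$ by \eqref{range}. Choose $A_w:P^M(p)\to S^{|w|}$ as in \eqref{adams}, and let
\[
\alpha_w\in\pi_{M-1}(\Omega\Sigma X)=\pi_M(\Sigma X)
\]
be the restriction of $\sigma_wA_w$ to the bottom cell. Then $p\alpha_w=0$. We claim that the $\alpha_w$ are linearly independent over $\Z/p$.

Suppose that $\sum c_w\alpha_w=0$, where $0\leq c_w<p$ and not all $c_w$ vanish. Among the words with nonzero coefficient, let $k$ be the least length and let $y$ be the least word of that length. Consider the stable map
\[
\gamma=\sum_wc_w\,j_k\sigma_wA_w:P^M(p)\longrightarrow X^{\wedge k}.
\]
By \eqref{pairing} and Lemma \ref{leading}, only the term $w=y$ contributes to $\gamma^*\xi_y$. Thus $\gamma^*\xi_y=\pm c_yA_y^*(1)\neq0$. On the other hand, $\gamma$ is null on the bottom cell, so it factors through a stable map $S^M\to X^{\wedge k}$. Since $kD<M$, we have $\widetilde H_M(X^{\wedge k};\Q)=0$, and \eqref{vanish} gives $\gamma^*=0$. This contradiction proves the claim.

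The $p$-torsion subgroup of $\pi_M(\Sigma X)$ is finite, because $X$ is $p$-locally finite. The claim therefore gives $\rank_p(\pi_M(\Sigma X))\geq\#\mathcal W$. Apply Lemma \ref{countK} with $k=\lceil M/D\rceil-2p$, taking $M$ large enough that $k\geq n_0$. As $k+2p-1<M/D$, all the words it produces lie in $\mathcal W$. Hence
\[
\rank_p(\pi_M(\Sigma X))\geq\frac{m^k}{k+2p-1}\geq\frac DM\,m^{\frac MD-2p}.
\]

Finally, $\rho>1$, so \eqref{range} gives $1=\sum_i\rho^{-q_i}\leq m\rho^{-(\conn(X)+1)}$. Therefore
\[
\rho^{\frac{\conn(X)+1}{D+1}}\leq m^{\frac1{D+1}}<m^{\frac1D},
\]
and the second assertion of the theorem follows from the first.
\end{proof}

\end{document}
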